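\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
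\newcommand{\sW}{\mathcal{W}}
\newcommand{\stD}{\mathscr{D}}
\newcommand{\stM}{\mathscr{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[Stabilizer reduction for shifted symplectic stacks]{Stabilizer reduction of optimal Tor-amplitude for shifted symplectic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

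\begin{document}

\begin{abstract}
Let $X$ be a $(-m)$-shifted symplectic derived Artin stack over $\CC$, with $m\geq 0$, whose classical truncation has a good moduli space. By a sequence of weighted derived Kirwan blow-ups we construct a canonical Deligne--Mumford stack $X^\natural\to X$ whose cotangent complex has Tor-amplitude $[0,m]$. This bound is optimal, and it fails for the derived stabilizer reduction of Hekking, Rydh and Savvas.

For $m=0$ the stack $X^\natural$ is smooth. For $m=1$ it is a quasi-smooth enhancement of the intrinsic stabilizer reduction of Kiem, Li and Savvas, and their semi-perfect obstruction theory comes from a perfect one. We also show that, for every $m$, one cannot ask the symplectic form to remain non-degenerate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Some history}
Kirwan \cite{Ki} turned a smooth GIT quotient stack into a Deligne--Mumford stack by a canonical sequence of blow-ups. Edidin and Rydh \cite{ER} extended her algorithm to stacks with good moduli spaces. Kiem, Li and Savvas \cite{KLS,Sav} found a different extension, the intrinsic stabilizer reduction, and used it to count semistable objects on Calabi--Yau threefolds. Hekking, Rydh and Savvas \cite{HRS} then lifted the latter to derived geometry. Their main theorem attaches to a derived Artin stack $X$ with a good moduli space a canonical derived Deligne--Mumford stack $\tilde X\to X$, which is quasi-smooth if $X$ is.

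The last conclusion does not cover the stacks of Donaldson--Thomas theory. On a $(-1)$-shifted symplectic Artin stack, the Lie algebra of a stabilizer is dual to a tangent group in degree $2$. Passing to $\tilde X$ removes the Lie algebra but not its dual. The virtual classes of $\tilde X_\cl$ have therefore been built from local charts that glue only in a weak sense, to a semi-perfect \cite{CL,KLS,Sav} or an almost perfect \cite{KS} obstruction theory.

\subsection*{Weighted stabilizer reduction: statement of results}
We modify the algorithm so that it removes the Lie algebra and its dual together. Call a derived Artin stack over $\CC$ \emph{admissible} if it is quasi-compact and locally of finite presentation, has affine diagonal, and its truncation has a good moduli space with affine diagonal. These are the hypotheses of \cite[\S6]{HRS}.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $X$ be an admissible $(-m)$-shifted symplectic stack, $m\geq0$. There is a canonical admissible Deligne--Mumford stack $X^\natural$ over $X$ with the following properties.
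\begin{enumerate}
\item $\LL_{X^\natural}$ is perfect of Tor-amplitude $[0,m]$ and has the same rank as $\LL_X$.
\item $X^\natural\to X$ is an isomorphism over the stable locus and is proper on good moduli spaces.
\item It factors through a closed immersion $X^\natural\to\tilde X$, which is an isomorphism on $\pi_i\sO$ for $i<m$ and is surjective on $\pi_m\sO$.
\item Its formation commutes with affine strongly \'etale base change.
\end{enumerate}
\end{theorem*}

The bound in (1) is optimal: by self-duality it is attained at every stable point with non-zero Zariski tangent space. For $m=0$ the stack $X^\natural$ is smooth and its exceptional divisor has normal crossings (Remark~\ref{rem:nc}). The strongest statement one might hope for is a stabilizer reduction on which the form stays symplectic. Proposition~\ref{prop:nogo} shows, for each $m\geq0$, that in general there is none, canonical or not.

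\subsection*{$(-1)$-shifted symplectic stacks and Donaldson--Thomas theory}
For $m=1$ we identify the resulting obstruction theory.

\begin{theorem*}[Theorem~\ref{thm:KLS}]
If $X$ is admissible and $(-1)$-shifted symplectic, then $X^\natural$ is a quasi-smooth enhancement of $\tilde X_\cl$ of virtual dimension zero. Its perfect obstruction theory induces the semi-perfect obstruction theory and the virtual cycle of \cite{KLS,Sav}, and the virtual structure sheaf of \cite{KS}.
\end{theorem*}

This applies to moduli of semistable sheaves on Calabi--Yau threefolds, after the symplectic rigidification of Park and You \cite{PY}.

The closest earlier statement is \cite[Thm.~8.15]{HRS}. It asserts that $\tau^{[0,1]}(\TT_{\tilde X}|_{\tilde X_\cl})$ is a perfect complex whose restrictions to charts give the local obstruction theories. It does not assert a global obstruction theory or a quasi-smooth enhancement. Example~\ref{ex:trunc} shows that this truncation need not be perfect, so the theorem above also repairs that statement, with $\TT_{X^\natural}$ in place of the truncation.

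\subsection*{The method and its sources}
Locally $X$ is the quotient of the zero locus of a moment map. The moment map vanishes to order two along the fixed locus, so after blowing up it should be divided by the square of the exceptional equation. This local idea is not new. It is the twist by twice the exceptional divisor in the charts of \cite{KLS}, and for $m=0$ it underlies the desingularizations in \cite{MS,OG}. Our use of relative $1$-forms is modelled on Park's symplectic quotients \cite{Pa}. That non-positive shifts force moment maps to exist was observed for $B\Gm$-actions in \cite{PY}.

The difficulty is to divide globally and coherently, and to do so repeatedly, although the first blow-up destroys the symplectic structure. We isolate a weaker structure, a \emph{moment form}, which survives. It determines a section of a perfect complex on the derived Kirwan blow-up. On the zero locus of that section, the moment form itself is divisible by the square of the exceptional equation, and the quotient is the input for the next step. We do not treat families, or base fields of positive characteristic.

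\subsection*{Layout of the paper}
\S\ref{sec:rec} recalls derived Kirwan blow-ups. Moment forms are introduced in \S\ref{sec:mom} and weighted Kirwan blow-ups in \S\ref{sec:wt}. In \S\ref{sec:ham} we compute the latter in charts, and \S\ref{sec:symp} proves the main theorem. The comparison with \cite{KLS,Sav} occupies \S\ref{sec:DT}, and \S\ref{sec:ex} contains the examples.

\subsection*{Notation and conventions}
Stacks are derived, $1$-algebraic over $\CC$ and have affine diagonal. All functors are derived. Tor-amplitude and connectivity are homological. A \emph{section} of $\sF$ is a point of the space $\Omega^\infty\Gamma(\sF)$, and its \emph{zero locus} classifies its null-homotopies. An affine morphism $Y'\to Y$ is \emph{$j$-connective} if the cofiber of $\sO_Y\to\sO_{Y'}$ is $j$-connective. We put $T^i_yY=H^i(\TT_Y|_y)$ and $T_yY=\bigoplus_iT^i_yY$. Identities between forms hold up to universal signs.

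The groups $G$ and $H$ are connected and reductive. We write $\fg=\fz\oplus\fs$ for the center and the semisimple part, which are the fixed and moving parts of $\fg$. To \emph{shrink} an affine $G$-scheme around a fixed point is to invert an invariant function that does not vanish there. Such opens are cofinal among the invariant neighborhoods of the point. Numbers in \cite{HRS} refer to the arXiv version.

\section{Recollections on derived Kirwan blow-ups}\label{sec:rec}

Let $X$ be admissible. By \cite{AHPS} it has a derived good moduli space $q\colon X\to M$. The functor $q_*$ is $t$-exact and satisfies the projection formula, $q_*\sO_X=\sO_M$, and $q$ is initial among maps to algebraic spaces. Let $d\geq1$ bound the dimensions of the stabilizers of $X$. Put $\Theta=[\Spec\CC[t]/\Gm]$, with $t$ of weight $-1$. We use the following results.

\smallskip\noindent
(R1) \cite{AHR}, \cite[Prop.~4.13, Lem.~3.23]{HRS}. A closed point $x$ has an affine \'etale neighborhood $[\Spec A/G]\to X$, with $G=G_x^0$ and a fixed point over $x$. One can take for $A$ a $G$-cdga freely generated over a smooth algebra $A_0$ by representations $W_i\cong\pi_i(\LL_X|_x)$ in degrees $i\geq1$, such that $\Omega_A$ has zero differential at the fixed point.

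\smallskip\noindent
(R2) \cite[Props.~3.20 and 4.19]{HRS}. The points with stabilizer of dimension $d$ underlie a canonical closed immersion $Z\to X$, possibly empty. It is functorial for affine morphisms and commutes with affine \'etale base change. If $X=[U/G]$ with $U$ affine and $\dim G=d$, then $Z=U^G\times BG$, where $U^G$ is the derived fixed locus. The cotangent complex of $U^G$ is $(\LL_U|_{U^G})^\fix$, and the conormal complex is $\sN=(\LL_U|_{U^G})^\mv$.

\smallskip\noindent
(R3) \cite{HKR}, \cite[\S2]{HRS}. The deformation space $\stD=\stD(X)$ of $Z\to X$ classifies maps $T\to X\times\Theta$ with a lift of $\{t=0\}\subset T$ to $Z$. It equals $[\Spec_X\sR/\Gm]$, where $\sR$ is the extended Rees algebra. One has $\sR_0=\sO_X$ and $\sR/t=\Sym_{\sO_Z}\sN$, with $\sN$ in weight $1$. We write $E$ and $2E$ for the derived zero loci of $t$ and $t^2$ in $\stD$, and $\Theta_2$ for that of $t^2$ in $\Theta$. Sections of $\sO(-wE)$ are functions of weight $w$.

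\smallskip\noindent
(R4) \cite[\S\S6.1--6.2]{HRS}. The derived Kirwan blow-up $\hat X\subset\stD$ is the open substack where some local section of $q_*\pi_0\sR_w$ with $w>0$ is non-zero. It is admissible, its stabilizers have dimension less than $d$, and its good moduli space is proper over $M$. Moreover $\hat X\setminus E=X\setminus q^{-1}q(Z)$. Repeating this for $d,d-1,\dots,1$ gives $\tilde X$.

\smallskip
By (R4), identity components of stabilizers of $\hat X$ act trivially on $\sO(E)$.

For a connective $G$-algebra $A$, let $A_G$ be the algebra of functions on $(\Spec A)^G$, and let $R(A)$ be the extended Rees algebra of $A\to A_G$. Thus $\stD([\Spec A/G])=[\Spec R(A)/G\times\Gm]$ when $d=\dim G$.

\begin{lemma}\label{lem:rees}
The functor $R$ to graded $\CC[t]$-algebras preserves colimits, and
\[R(\Sym W)=\CC[t]\otimes\Sym(W^\fix\oplus t^{-1}W^\mv)\]
for a connective complex of representations $W$. If $X'\to X$ is a $j$-connective morphism of admissible stacks and $j\geq1$, then it induces a $j$-connective morphism $\hat X'\to\hat X$.
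\end{lemma}

\begin{proof}
Fixed loci and deformation spaces are right adjoints, which gives the first claim. The formula is \cite[Props.~3.17 and 3.26]{HRS}. A map $A\to A'$ with $j$-connective cofiber is a sequential composite of pushouts of maps $\Sym(W[i])\to\CC$, with $W$ a representation and $i\geq j-1$. Hence $R(A)\to R(A')$ has $j$-connective cofiber, and $\stD(X')\to\stD(X)$ is $j$-connective. Since $q_*$ is $t$-exact, $\hat X'$ is the preimage of $\hat X$.
\end{proof}

\section{Moment forms}\label{sec:mom}

A moment form should be a $1$-form modulo forms that come from Deligne--Mumford quotients. Forms relative to $M$ do not suffice when stabilizers are disconnected, so we test against a class of simple stacks.

\subsection{Thick gerbes}

\begin{definition}
An \emph{elementary thick gerbe} is a stack $[\Spec A/H]$, with $A$ almost of finite presentation, such that $H$ acts trivially on $(\pi_0A)_\red$. A \emph{thick gerbe} is a stack with an affine \'etale cover by finitely many elementary ones.
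\end{definition}

\begin{lemma}\label{lem:gerbe}
A thick gerbe $B$ has a morphism $p\colon B\to\bar B$ to a Deligne--Mumford stack such that:
\begin{enumerate}
\item each elementary chart $[\Spec A/H]\to B$ is the pullback of an \'etale morphism $\Spec A^H\to\bar B$;
\item $p$ is initial among morphisms from $B$ to Deligne--Mumford stacks;
\item $p^*$ is fully faithful, and a line bundle descends to $\bar B$ if and only if the identity components of the stabilizers act trivially on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be elementary and $S=\Spec A^H$. Then $B_\red=S_\red\times BH$. A connected group acts trivially on any \'etale $S_\red$-scheme. So, by topological invariance, pullback identifies affine \'etale $S$-schemes with affine \'etale $B$-stacks. The inverse is $\Spec\Gamma(-,\sO)$.

In general let $B_\bullet$ be the \v Cech nerve of an elementary cover and put $S_\bullet=\Spec\Gamma(B_\bullet,\sO)$. By the first paragraph, $B_\bullet\to S_\bullet$ is Cartesian and $S_\bullet$ is an \'etale groupoid. Let $\bar B$ be its quotient. By descent, $B$ and $\bar B$ have the same affine \'etale sites, and (1) holds.

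Since $p_*\sO_B=\sO_{\bar B}$, the functor $p^*$ is fully faithful and (2) holds for affine targets. For a general target $Y$, pull back the \v Cech nerve of an affine \'etale atlas of $Y$ to $B$. It descends uniquely to $\bar B$, and the affine case applied termwise gives (2).

Finally, suppose that $H$ acts trivially on the fibers of a line bundle on $[\Spec A/H]$. A generator of a fiber lifts to an invariant section. As $p$ is a homeomorphism, the bundle is trivial locally on $\bar B$, and so it descends.
\end{proof}

By (2), $\bar B$ is functorial in $B$. By (1), its formation commutes with base change along closed immersions into $\bar B$. By (3), the cofiber $\Lambda$ of the map of Picard stacks $\mathrm{Pic}_{\bar B}\to p_*\mathrm{Pic}_B$ is a locally constant sheaf on the \'etale site of $\bar B$. On an elementary chart it is the character lattice of $H$. The first Chern class $d\log\colon\mathrm{Pic}\to\LL[1]$ therefore induces a map
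\begin{equation}\label{eq:c1}
c_1\colon p^*(\Lambda\otimes\sO_{\bar B})[-1]\longrightarrow\LL_{B/\bar B}.
\end{equation}
On an elementary chart this is the restriction to $(\fh^\vee)^H$ of the map $\fh^\vee\otimes\sO[-1]\to\LL_{B/\bar B}$ given by the projection to $BH$.

\subsection{The definition}
For a stack $X$ and a quasi-coherent complex $\sF$ put
\[\sQ(X,\sF)=\lim_{B\to X}\Gamma(B,\LL_{B/\bar B}\otimes\sF|_B),\]
where the limit is over the essentially small $\infty$-category of thick gerbes over $X$. This is exact in $\sF$ and contravariant in $X$. If $X\to S$ is a morphism to a Deligne--Mumford stack, Lemma~\ref{lem:gerbe}(2) gives a natural map
\begin{equation}\label{eq:induce}
\Gamma(X,\LL_{X/S}\otimes\sF)\longrightarrow\sQ(X,\sF).
\end{equation}

From now on fix an integer $m\geq0$.

\begin{definition}
A \emph{moment form} on $X$ is a pair $(\sL,\lambda)$. Here $\sL$ is a line bundle on which identity components of stabilizers act trivially, and $\lambda$ is a point of $\Omega^\infty\sQ(X,\sL[-m])$.
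\end{definition}

\section{Weighted Kirwan blow-ups}\label{sec:wt}

\subsection{A count of weights}
For a connective $G$-algebra $A$ put
\[I(A)=(\LL_{A/A^G})^G=\cofib\big(\LL_{A^G}\to(\LL_A)^G\big).\]
These are the invariant $1$-forms relative to the quotient.

\begin{lemma}\label{lem:weights}
Let $R=R(A)$, and regard $R/t^2$ as an algebra over $(R/t^2)^G_0=A_G$.
\begin{enumerate}
\item The invariant part of $\LL_{(R/t^2)/(A_G[t]/t^2)}$ vanishes in weight $0$.
\item $t^2\colon I(R)_2\to I(R)_0$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=R/t=\Sym_{A_G}\sN$. We have $\sN^G=0$, which also gives $(R/t^2)^G_0=A_G$. The complex $(\LL_{P/A_G})^G=(\sN\otimes_{A_G}P)^G$ lies in weights $\geq2$. The complex in (1) is an extension of its parts of weight $0$ and $1$, so it vanishes.

The augmentation ideal of $P^G$ over $A_G$ lies in weights $\geq2$, hence so does $\LL_{P^G/A_G}$. Therefore $I(R)/t=I(P)$ lies in weights $\geq2$, which is (2).
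\end{proof}

\subsection{The construction}
Let $X$, $d$, $Z$ and $\stD$ be as in \S\ref{sec:rec}, and let $(\sL,\lambda)$ be a moment form on $X$. Consider the first-order neighborhood $Z_1=\Spec_X(\sR/t^2)_0$ of $Z$. Its structure sheaf is an extension of $\sO_Z$ by $\sN$. By (R2), both $Z$ and $Z_1$ are thick gerbes and $\bar Z_1=\bar Z$. The map $2E\to X$ factors canonically through $Z_1$. Put
\[\sP=\LL_{2E/\bar Z\times\Theta_2}.\]
We regard complexes on $E$ and on $2E$ as complexes on $\stD$ by pushforward.

Let $\mathfrak a$ be the vector bundle $\Lambda\otimes\sO_{\bar Z}$ attached to $Z_1$, and let $\mathfrak b$ be the moving summand of the vector bundle $\LL_{Z/\bar Z}[1]$ on $Z$. Define
\[\sT=\mathfrak a|_{2E}\oplus\mathfrak b|_E(-E).\]
This is a perfect complex on $\stD$, of Tor-amplitude $[0,1]$ and rank zero. Define $\kappa\colon\sT[-1]\to\sP$ as follows. On the first summand it is induced by \eqref{eq:c1} for $Z_1$. On the second it is
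\[\mathfrak b|_E(-E)[-1]\to\LL_{Z/\bar Z}|_E(-E)\to\sP|_E(-E)\xrightarrow{\ t\ }\sP.\]
If $X=[\Spec A/G]$ with $\dim G=d$, then $\kappa$ is the shift of the natural composite
\begin{equation}\label{eq:kappa}
(\fz^\vee\otimes\sO_{2E})\oplus(\fs^\vee\otimes\sO_E(-E))\xrightarrow{(1,t)}\fg^\vee\otimes\sO_{2E}\longrightarrow\sP[1].
\end{equation}
In this case we also write $\stM(X)=[\Spec R(A)^G/\Gm]$.

\begin{lemma}\label{lem:kappa}
The map $\kappa$ induces an equivalence $\Gamma(\stD,\sT\otimes\sL[-1])\simeq\Gamma(\stD,\sP\otimes\sL)$. If $X=[\Spec A/G]$ with $\dim G=d$, the natural map $\sP\to\LL_{\stD/\stM(X)}\otimes\sO_{2E}$ is also an equivalence on global sections.
\end{lemma}

\begin{proof}
The restriction $\sL|_{Z_1}$ descends to $\bar Z$, and we may work \'etale locally on $\bar Z$. So assume that $X=[\Spec A/G]$ and that $\sL$ is trivial. Global sections are then invariants of weight zero. The first arrow of \eqref{eq:kappa} has cofiber $\fs^\vee\otimes\sO_E$, whose global sections are $(\fs^\vee\otimes A_G)^G=0$. The cofiber of the second arrow has no global sections by Lemma~\ref{lem:weights}(1). Similarly the cofiber of $\fg^\vee\otimes\sO_{2E}[-1]\to\LL_{\stD/\stM(X)}\otimes\sO_{2E}$ has global sections $(I(R)/t^2)_0$, which vanish by Lemma~\ref{lem:weights}(2).
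\end{proof}

Evaluate $\lambda$ on the thick gerbe $Z_1$ and pull back to $2E$. This gives a section $\lambda_{2E}$ of $\sP\otimes\sL[-m]$. By Lemma~\ref{lem:kappa}, the space of sections
\[\sigma\ \text{ of }\ \sT\otimes\sL[-m-1]\quad\text{with a homotopy}\quad\kappa(\sigma)\simeq\lambda_{2E}\]
is contractible.

\begin{definition}
Let $\stD^+(X)$ be the zero locus of $\sigma$ in $\stD$. The \emph{weighted Kirwan blow-up} of $(X,\sL,\lambda)$ is $X^+=\stD^+(X)\times_\stD\hat X$.
\end{definition}

\begin{proposition}\label{prop:plus}
The morphism $X^+\to\hat X$ is $(m+1)$-connective, finitely presented of virtual codimension zero, and an isomorphism away from $E$. The stack $X^+$ is admissible and carries a canonical moment form $(\sL(-2E),\lambda^+)$ with $t^2\lambda^+\simeq\lambda|_{X^+}$. If $X'\to X$ is affine and \'etale, then $\stD^+(X')=\stD^+(X)\times_XX'$, and the two forms $\lambda^+$ agree on the preimage of $X^+$.
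\end{proposition}

\begin{proof}
The dual of $\sT\otimes\sL[-m-1]$ is perfect of Tor-amplitude $[m,m+1]$ and rank zero, and is supported on $E$. This gives the first sentence. Admissibility passes from $\hat X$ to the finitely presented closed substack $X^+$.

To construct $\lambda^+$ we must give a null-homotopy of the image of $\lambda$ in $\sQ(X^+,\sL\otimes\sO_{2E})[-m]$. Let $B\to X^+$ be a thick gerbe. By Lemma~\ref{lem:gerbe}(3), the pair $(\sO(E),t)$ descends uniquely to a map $\bar B\to\Theta$. So $B_2=B\times_\Theta\Theta_2$ is a thick gerbe with $\bar B_2=\bar B\times_\Theta\Theta_2$, and
\[\sQ(X^+,\sL\otimes\sO_{2E})=\lim_{B\to X^+}\Gamma(B_2,\LL_{B_2/\bar B_2}\otimes\sL).\]
By Lemma~\ref{lem:gerbe}(2) there are morphisms of arrows, natural in $B$,
\[(B_2\to\bar B_2)\longrightarrow(2E\to\bar Z\times\Theta_2)\longrightarrow(Z_1\to\bar Z).\]
They give maps
\[\Gamma(Z_1,\LL_{Z_1/\bar Z}\otimes\sL)\to\Gamma(X^+,(\sP\otimes\sL)|_{X^+})\to\sQ(X^+,\sL\otimes\sO_{2E}).\]
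The maps $B_2\to Z_1$ form a cocone of thick gerbes over $X$. Hence the composite sends the value of $\lambda$ on $Z_1$ to the image of $\lambda$. In the middle term this value becomes $\kappa(\sigma)|_{X^+}$, which has a tautological null-homotopy. This defines $\lambda^+$.

For the last assertion, the preimage of $\hat X$ in $\stD(X')$ lies in $\hat X'$ by (R4), and each step above commutes with affine \'etale base change.
\end{proof}

\section{Hamiltonian charts}\label{sec:ham}

\subsection{Reduction by a relative $1$-form}
Let $U=\Spec A$ be an affine $G$-scheme, locally of finite presentation. Contraction $\iota$ with the vector fields of the action gives a fiber sequence
\begin{equation}\label{eq:contr}
\Gamma([U/G],\LL_{[U/G]/(U\git G)})\longrightarrow I(A)\xrightarrow{\ \iota\ }(\fg^\vee\otimes A)^G.
\end{equation}
Let $\alpha$ be a point of $\Omega^\infty I(A)[-m]$. Its \emph{moment map} is the section $\mu=\iota\alpha$ of $\fg^\vee\otimes\sO[-m]$ on $[U/G]$. Let $\Red_G(U,\alpha)$ be the zero locus of $\mu$. There, $\alpha$ and the tautological null-homotopy of $\mu$ define a relative $1$-form $\lambda_\alpha$ by \eqref{eq:contr}. We also regard $\lambda_\alpha$ as a moment form, by \eqref{eq:induce}.

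Let $y\in U$ be fixed by $H\subset G$. As $H$ acts trivially on $\LL_{U\git G}|_y$, the complexes $\LL_U|_y$ and $\LL_{U/(U\git G)}|_y$ have the same $H$-moving part. So the relative $2$-form $d\alpha$ restricts to a pairing on the $H$-moving part of $T_yU$, between degrees $i$ and $m-i$.

\begin{definition}\label{def:chart}
A \emph{Hamiltonian chart} for $(X,\sL,\lambda)$ at a closed point $x$ is an affine \'etale morphism $\Red_G(U,\alpha)\to X$, with a fixed point $u\in U$ mapping to $x$, such that:
\begin{enumerate}
\item[(H1)] $(\sL,\lambda)$ pulls back to $(\sO,\lambda_\alpha)$;
\item[(H2)] $\LL_U$ has Tor-amplitude $[0,m]$;
\item[(H3)] $d\alpha$ is non-degenerate on $(T_uU)^\mv$.
\end{enumerate}
The moment form is \emph{non-degenerate} if there is such a chart at every closed point.
\end{definition}

A representable morphism $\Red_G(U,\alpha)\to X$ is automatically affine, since its source is cohomologically affine and $X$ has affine diagonal.

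\subsection{The blow-up of a reduction}
Let $X=\Red_G(U,\alpha)$ with the form $\lambda_\alpha$, and let $d=\dim G$. Put $Y=[U/G]$ and $R=R(A)$. By Lemma~\ref{lem:weights}(2), the pullback of $\alpha$ to $R$ equals $t^2\alpha'$ for an essentially unique point $\alpha'$ of $\Omega^\infty I(R)_2[-m]$. Its moment map $\mu'=\iota\alpha'$ is a section of $\sW[-m]$ on $\stD(Y)$, where $\sW=\fg^\vee\otimes\sO(-2E)$. Put $\sK=\LL_{\stD(Y)/\stM(Y)}$.

\begin{proposition}\label{prop:local}
The stack $\stD^+(X)$ is the zero locus of $\mu'$ in $\stD(Y)$. The form $\lambda_\alpha^+$ is induced by the section of $\sK(-2E)[-m]$ over this zero locus given by $\alpha'$ and the tautological null-homotopy of $\mu'$.
\end{proposition}

The second statement makes sense by \eqref{eq:induce}, because $X^+$ maps to the Deligne--Mumford locus of $\stM(Y)$.

\begin{proof}
Put $\sV=(\fz^\vee\otimes\sO)\oplus(\fs^\vee\otimes\sO(-E))$. Multiplication by $t^2$ factors as $\sW\to\sV\to\fg^\vee\otimes\sO$, and the first map has cofiber $\sT$. The stack $X$ is the fiber product of $\mu$ and the zero section. So by Lemma~\ref{lem:rees}, $\stD(X)$ is the zero locus in $\stD(Y)$ of a lift of $\mu$ to $\sV[-m]$. The space of such lifts is contractible, since $\Gamma(\fs^\vee\otimes\sO_E)=0$. Hence this lift is the image of $\mu'$.

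On $\stD(X)$, the null-homotopy of that image lifts $\mu'$ to a section $\sigma'$ of $\fib(\sW\to\sV)[-m]=\sT[-m-1]$. A null-homotopy of the image of $\mu'$ together with one of $\sigma'$ is the same as a null-homotopy of $\mu'$. Thus the zero locus of $\sigma'$ in $\stD(X)$ is the zero locus of $\mu'$ in $\stD(Y)$.

It remains to compare $\sigma'$ with $\sigma$. Let $\sK'$ be the complex on $\stD(Y)$ given by $\LL_{R/R^G}$, so that $\sK=\fib(\sK'\to\fg^\vee\otimes\sO)$. Let $\sK''$ be the fiber of the composite $\sK'(-2E)\to\sW\to\sV$. We obtain a morphism of fiber sequences
\[
\begin{array}{ccccc}
\sK(-2E)&\longrightarrow&\sK''&\longrightarrow&\sT[-1]\\[2pt]
\big\|&&\big\downarrow&&\big\downarrow\\[2pt]
\sK(-2E)&\xrightarrow{\ t^2\ }&\sK&\longrightarrow&\sK\otimes\sO_{2E},
\end{array}
\]
whose right vertical arrow is induced by \eqref{eq:kappa}. On $\stD(X)$, the form $\alpha'$ and the null-homotopy of its image in $\sV[-m]$ give a section $\ell$ of $\sK''[-m]$. It maps to $\sigma'$ on the right and to the pullback of $\lambda_\alpha$ below.

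Now map $\sK$ to $\LL_{\stD(X)/\stM(X)}$. The diagram exhibits $\sigma'$ as a lift of $\lambda_\alpha|_{2E}$ along
\[\Gamma(\stD(X),\sT[-1])\longrightarrow\Gamma(\stD(X),\LL_{\stD(X)/\stM(X)}\otimes\sO_{2E}).\]
By functoriality of cotangent complexes, $\sigma$ is also such a lift. This map is an equivalence by Lemma~\ref{lem:kappa}, so $\sigma$ and $\sigma'$ agree \emph{as lifts}. They therefore have the same zero locus, and induce on it the same null-homotopy of $\lambda_\alpha|_{2E}$. Consequently $\lambda^+_\alpha$ is induced by the lift of $\ell$ to $\sK(-2E)[-m]$ determined by the null-homotopy of $\sigma'$. That lift is the section in the statement.
\end{proof}

\subsection{Non-degeneracy is preserved}

\begin{theorem}\label{thm:step}
Let $X$ be admissible with stabilizers of dimension at most $d$, where $d\geq1$. If a moment form $\lambda$ on $X$ is non-degenerate, then so is $\lambda^+$ on $X^+$.
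\end{theorem}

\begin{proof}
Away from $E$, the pair $(X^+,\lambda^+)$ is the saturated open substack $X\setminus q^{-1}q(Z)$ with the form $\lambda$. There we shrink the given charts. Consider then a closed point of $X^+$ on $E$. Its image $x\in Z$ is closed in $X$. Choose a Hamiltonian chart $(G,U,u,\alpha)$ at $x$, so that $\dim G=d$, and keep the notation of Proposition~\ref{prop:local}.

Put $D=\Spec R$. Let $V=\Spec\Sym(\sN|_u)$ be the fiber over $u$ of the projection $\{t=0\}\to U^G$. We identify $V$, and each of its tangent spaces, with the graded vector space $(T_uU)^\mv$. Let $\beta$ be the non-degenerate pairing on $V$ given by (H3). By Propositions~\ref{prop:plus} and~\ref{prop:local}, our point lifts to a vector $y\in V^0$ in the zero locus of $\mu'$.

\smallskip\noindent\emph{Step 1: the form $\alpha'|_V$.}
As $V$ has no fixed part,
\[I(\Sym\sN|_u)_2=\cofib\big((\Sym^2\sN|_u)^G\xrightarrow{d}(\sN|_u\otimes\sN|_u)^G\big)=(\wedge^2\sN|_u)^G.\]
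So $\alpha'|_V$ is the class of $\frac12\beta'(v,dv)$ for a constant invariant $2$-form $\beta'$. We claim that $\beta'=\beta$. Applying $R$ to the point $u$ gives a $G$-fixed section $\Spec\CC[t]\to D$. Along it, the moving part of $\LL_D$ is a perfect graded $\CC[t]$-module whose reduction modulo $t$ is $\sN|_u$, in weight $1$. It is therefore $\CC[t]\otimes t^{-1}\sN|_u$. The moving component of $d\alpha'$ is an element of weight $2$ in the exterior square, so it is constant in $t$. It equals $\beta$ at $t=1$ and $\beta'$ at $t=0$, which proves the claim. In particular,
\begin{equation}\label{eq:dmu}
\langle d\mu'|_y(w),a\rangle=\beta(ay,w)\qquad(a\in\fg,\ w\in T^m_yV).
\end{equation}

\smallskip\noindent\emph{Step 2: a slice.}
By (R4) and reductivity, there is a $G$-invariant function $h$ on $D$, homogeneous of positive weight, with $h(y)=1$. Put $D_h=\{h=1\}$. The map $[D_h/G]\to\stD(Y)$ is representable and \'etale, and it trivializes $\sO(E)$. Hence $H=G_y^0$ is the identity component of the stabilizer of our closed point, and it is reductive. Write $\fg=\fh\oplus\fn$ as an $H$-module.

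Choose an equivariant closed immersion of $D_h$ in a representation $W$, and an $H$-stable complement $N$ to $\fg y$ in $W$. The map $G\times^H(y+N)\to W$ is \'etale at $y$. Put $U'=D_h\times_W(y+N)$. After shrinking $U'$, the map $[U'/H]\to[D_h/G]$ is representable and \'etale. We have
\begin{equation}\label{eq:split}
T_yD=T_yU'\oplus\fn y\oplus\CC e,
\end{equation}
where $e$ is tangent to the $\Gm$-orbit. The last two summands lie in degree $0$.

Let $U''\subset U'$ be the zero locus of the $\fn^\vee$-component $\mu'_\fn$ of $\mu'$, and put $\alpha''=\alpha'|_{U''}$. The moment map of $\alpha''$ is the $\fh^\vee$-component of $\mu'$. So $\Red_H(U'',\alpha'')$ is the zero locus of $\mu'$ in $[U'/H]$. By Proposition~\ref{prop:local}, after shrinking it has a representable \'etale map to $X^+$. The same proposition and the naturality of \eqref{eq:contr} in the pair $(G,U)$ give (H1).

\smallskip\noindent\emph{Step 3: conditions} (H2) \emph{and} (H3).
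The map $a\mapsto ay$ is injective on $\fn$ and $\beta$ is non-degenerate. By \eqref{eq:dmu}, $d\mu'_\fn\colon T^m_yD\to\fn^\vee$ is surjective. It vanishes on $\fn y\oplus\CC e$. For $m>0$ this holds for degree reasons, and for $m=0$ it holds because $\mu'$ is $G\times\Gm$-equivariant and $\mu'(y)=0$. So $d\mu'_\fn$ is already surjective on $T_yU'$, and
\[T_yU''=\ker(d\mu'_\fn\colon T_yU'\to\fn^\vee[-m]).\]
The complex $\TT_D|_y$ is an iterated extension of $\TT_V|_y$, $\TT_{U^G}|_u$ and the tangent space of $\Spec\CC[t]$. All three lie in cohomological degrees $[0,m]$. The same then holds for $T_yU''$, and (H2) follows after shrinking.

From here on, moving parts refer to $H$. This group acts trivially on the last two pieces of the extension. Hence $(T_yD)^\mv=V^\mv$, and by Step 1 the pairing $d\alpha'$ on it is $\beta$. It is non-degenerate there, because the fixed and moving parts of $V$ are orthogonal. Put $J=\fn^\mv y$. By \eqref{eq:dmu} and \eqref{eq:split},
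\[(T_yU'')^\mv\oplus J=J^\perp\subset V^\mv.\]
The radical of $\beta$ on $J^\perp$ is $J\cap J^\perp=J$. So $\beta$ is non-degenerate on $(T_yU'')^\mv$, which is (H3).
\end{proof}

\section{Stabilizer reduction of shifted symplectic stacks}\label{sec:symp}

\subsection{The moment form of a closed $2$-form}
Let $\DR(X)$ be the Hodge-completed derived de Rham complex. Its filtration has graded pieces $\gr^p=\Gamma(X,\wedge^p\LL_X)[-p]$. A $(-m)$-shifted closed $2$-form \cite{PTVV} is a point of $\Omega^\infty F^2\DR(X)[2-m]$. For stacks almost of finite presentation, $\DR$ depends only on the classical truncation and computes its Betti cohomology. This is \cite{Bh,CPTVV} for schemes, and follows for stacks by smooth descent.

Let $X$ be admissible, and consider the filtered complex
\[C(X)=\cofib(\DR(M)\to\DR(X)).\]
The projection formula gives $\gr^0C(X)=0$ and $\gr^1C(X)=\Gamma(X,\LL_{X/M})[-1]$. So there is a fiber sequence
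\begin{equation}\label{eq:C}
\Gamma(X,\LL_{X/M})[-m]\longrightarrow F^2C(X)[2-m]\longrightarrow C(X)[2-m].
\end{equation}

\begin{lemma}\label{lem:prim}
Let $\omega$ be a $(-m)$-shifted closed $2$-form on $X$. The space of lifts of its image in the middle term of \eqref{eq:C} to the first term is contractible.
\end{lemma}

\begin{proof}
In the analytic topology, the stalk of $Rq_*\CC$ at the image of a closed point $x$ is $H^*(BG_x,\CC)$. Indeed, by \cite{AHR} we may assume that $X_\cl=[U/G_x]$ with $U$ affine. Let $K\subset G_x$ be maximal compact. By \cite{Ne,Sch}, $U$ deformation retracts onto its Kempf--Ness set $N$, equivariantly for $K$ and over $U\git G_x=N/K$. The claim follows from proper base change for $[N/K]\to N/K$.

Since $H^0(BG_x,\CC)=\CC$ and $H^1(BG_x,\CC)=0$, we get $H^i(C(X))=0$ for $i\leq1$. Moreover $H^2(C(X))=H^0(M,R^2q_*\CC)$ injects into $\prod_xH^2(BG_x,\CC)$. For $m\geq1$ the space $\Omega^\infty C(X)[2-m]$ is thus contractible. For $m=0$ it is discrete, and we must show that the class of $\omega$ vanishes on each $BG_x$. This holds because $\gr^p\DR(BG_x)$ lies in degree $2p$, so that $H^2(F^2\DR(BG_x))=0$.
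\end{proof}

Write $\lambda_\omega$ for this lift. By uniqueness it commutes with pullback along morphisms of admissible stacks, and if $\omega$ is exact then it is the image of any primitive. The first map of \eqref{eq:C} induces the de Rham differential on graded pieces, so
\begin{equation}\label{eq:dl}
\omega=d\lambda_\omega\quad\text{in }\gr^2C(X),\text{ and hence in }\Gamma(X,\wedge^2\LL_{X/M}).
\end{equation}

\begin{proposition}\label{prop:base}
If $\omega$ is symplectic, then the moment form $(\sO,\lambda_\omega)$ is non-degenerate.
\end{proposition}

\begin{proof}
Let $x$ be a closed point. We may replace $X$ by a chart $[\Spec A'/G]$ as in (R1), with fixed point $u$. Self-duality gives $W_i=0$ for $i>m+1$, and an equivariant isomorphism $\omega^\flat\colon\fg\to W_{m+1}$. Let $A\subset A'$ be generated in degrees $\leq m$, and put $U=\Spec A$. Then (H2) holds and $T_uU=\bigoplus_{i=0}^mT^i_xX$.

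The map $A\to A'$ has $(m+1)$-connective cofiber. So do $A^G\to A'^G$ and the induced maps of cotangent complexes. Hence $I(A)\to I(A')$ is surjective on $\pi_m$, and the image of $\lambda_\omega$ in $I(A')[-m]$ lifts to some $\alpha$ on $U$. By \eqref{eq:contr}, $\lambda_\omega$ gives a null-homotopy of $\iota\alpha$ on $X$. This is a morphism
\[f\colon X\longrightarrow X'=\Red_G(U,\alpha)\]
over $[U/G]$, with $f^*\lambda_\alpha\simeq\lambda_\omega$ as relative $1$-forms. Condition (H3) follows from \eqref{eq:dl}, as $\omega$ pairs $T^i_xX$ perfectly with $T^{m-i}_xX$.

We claim that $\pi_{m+1}(\LL_{X'}|_u)\to\pi_{m+1}(\LL_X|_u)=W_{m+1}$ is surjective. On moving parts, $\omega$ agrees with $f^*d\lambda_\alpha$ by \eqref{eq:dl}. So $\omega^\flat$ factors there through $\LL_{X'}|_u$, and the image contains $W_{m+1}^\mv$.

For the fixed part, restrict to $Z=S\times BG$, where $S=(\Spec A')^G$. Choose a basis $c_i$ of $\fz^\vee=H^1(BG,\LL_{BG})$. Then $\lambda_\omega|_Z=\sum\nu_ic_i$ with $\nu_i\in\pi_{m+1}\sO_S$. The $c_i$ are closed. By \eqref{eq:dl} for $Z$, the form $\omega|_Z$ equals $\sum d\nu_i\wedge c_i$ modulo $2$-forms on $S$. So the $d\nu_i|_u$ span $\omega^\flat(\fz)=W^\fix_{m+1}$. The $\nu_i$ are pulled back from the fixed locus of $X'$, since $\lambda_\omega\simeq f^*\lambda_\alpha$. By (R2), the image contains $W_{m+1}^\fix$ too, and the claim is proved.

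On cotangent complexes relative to $[U/G]$, the morphism $f$ induces at $u$ a map $\fg[m+1]\to W_{m+1}[m+1]$. It is surjective by the claim, hence bijective. Thus $f$ is a closed immersion which is \'etale at $u$. After shrinking $U$ it is an isomorphism, and its inverse is a Hamiltonian chart.
\end{proof}

\subsection{The main theorem}

\begin{definition}
Let $(X,\omega)$ be an admissible $(-m)$-shifted symplectic stack with stabilizers of dimension at most $d$. Put $(X_d,\lambda_d)=(X,\lambda_\omega)$. For $i=d,\dots,1$, let $(X_{i-1},\lambda_{i-1})$ be the weighted Kirwan blow-up of $(X_i,\lambda_i)$ along the locus of $i$-dimensional stabilizers. The \emph{weighted stabilizer reduction} of $X$ is $X^\natural=X_0$.
\end{definition}

A step with empty center changes nothing, so $X^\natural$ does not depend on $d$. All other choices in its construction range over contractible spaces.

\begin{theorem}\label{thm:main}
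For every $m\geq0$, the stack $X^\natural$ is admissible and Deligne--Mumford, and:
\begin{enumerate}
\item $\LL_{X^\natural}$ is perfect of Tor-amplitude $[0,m]$ and has the same rank as $\LL_X$;
\item $X^\natural\to X$ is an isomorphism over the stable locus and is proper on good moduli spaces;
\item there is a canonical $(m+1)$-connective morphism $X^\natural\to\tilde X$ over $X$;
\item $(X')^\natural=X^\natural\times_XX'$ if $X'=X\times_MM'$ with $M'\to M$ affine and \'etale.
\end{enumerate}
\end{theorem}

\begin{proof}
By (R4) and Proposition~\ref{prop:plus}, each $X_i$ is admissible with stabilizers of dimension at most $i$. By Proposition~\ref{prop:base} and Theorem~\ref{thm:step}, each $\lambda_i$ is non-degenerate. In a Hamiltonian chart for $X_0$ the group is trivial, so the chart is an \'etale map $U\to X_0$. These charts cover $X_0$, and (H2) gives the amplitude in (1). The rank of $\LL_{\stD/\Theta}$ is that of $\LL_X$, as one sees on the two fibers over $\Theta$. Since $\Theta$ has dimension zero, Proposition~\ref{prop:plus} gives the rest of (1).

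The stable locus consists of the points with finite stabilizer that are alone in their fiber over $M$. It is disjoint from $q^{-1}q(Z)$ at every step. So (2) follows from (R4) and Proposition~\ref{prop:plus}.

For (3), let $\tilde X_i$ be the stages of the algorithm in (R4). Suppose that $X_i\to\tilde X_i$ is $(m+1)$-connective. Then so are $X_{i-1}\to\hat{X_i}$ and $\hat{X_i}\to\tilde X_{i-1}$, by Proposition~\ref{prop:plus} and Lemma~\ref{lem:rees}.

Finally, $\lambda_\omega$, $\stD^+$ and $\lambda^+$ commute with affine \'etale base change, and the open substack $\hat X\subset\stD$ commutes with base change on $M$. This gives (4).
\end{proof}

\begin{remark}\label{rem:nc}
For $m=0$ the exceptional divisors on the smooth stack $X^\natural$ have normal crossings, so the stable locus is dense. Indeed, in the proof of Theorem~\ref{thm:step} assume inductively that the earlier divisors through $u$ are cut out by invariant functions $t_1,\dots,t_r$ with independent differentials. These differentials stay independent on $U^G$. So $dt_1,\dots,dt_r,dt$ are independent on $T_yD$, and they vanish on $T_yV$. By \eqref{eq:dmu} and \eqref{eq:split} we have $T_yU''+T_yV=T_yD$, so they are independent on $T_yU''$.
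\end{remark}

\section{\texorpdfstring{$(-1)$}{-1}-shifted symplectic stacks and virtual classes}\label{sec:DT}

In this section $m=1$. For a quasi-smooth stack $Y$ put $\Ob(Y)=H^1(\TT_Y|_{Y_\cl})$.

\subsection{Review of the Kiem--Li--Savvas obstruction theory}
The \emph{transform} of a complex $\sF$ on an admissible stack $Y$ is
\[\hat\sF=\fib\big(\sF|_{\hat Y}\to(\sF|_Z)^\mv|_E\big).\]
On a chart it takes $\sO\otimes W$ to $(\sO\otimes W^\fix)\oplus(\sO(-E)\otimes W^\mv)$. So it preserves vector bundles and connective objects, and induces a right exact functor on coherent sheaves on the truncations. A section $s$ of $\sF$ lifts canonically to a section $\hat s$ of $\hat\sF$. We denote iterated transforms by a tilde.

By (R3), $\TT_{\hat Y/\Theta}$ is the fiber product of $\TT_Y|_{\hat Y}$ and $\TT_Z|_E$ over $\TT_Y|_E$. This gives a natural map $\hat{\TT_Y}\to\TT_{\hat Y}$. For quasi-smooth $Y$ we obtain a natural map
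\begin{equation}\label{eq:ob}
\tilde{\Ob(Y)}\longrightarrow\Ob(\tilde Y).
\end{equation}
Suppose that $Y$ is the zero locus of a section $s$ of a vector bundle $F$ on a smooth stack $[V/G]$. Then $\tilde Y$ is the zero locus of $\tilde s$ by Lemma~\ref{lem:rees}, and \eqref{eq:ob} is the surjection induced by the identity of $\tilde F$.

In this language, the construction of \cite{KLS} and \cite[\S5]{Sav} is as follows. Cover $X_\cl$ by invariant critical charts $(V_i,f_i,G_i)$. Passing to finite \'etale covers, we take the groups connected. Let $U_i$ be the derived critical locus of $f_i$ on $V_i$, and put $Y_i=[U_i/G_i]$. Then $\Ob(Y_i)=\Omega_{U_{i,\cl}}$, and the infinitesimal action gives a complex
\[K_i=[\Ob(Y_i)\xrightarrow{\phi_i}\fg_i^\vee\otimes\sO]\]
representing $\tau^{\geq0}\LL_{X_\cl}$.

\emph{Local obstruction theories.} Start from $(V,F,s,\phi)=(V_i,\Omega_{V_i},df_i,\phi_i)$ and alternate two operations. A blow-up replaces $(F,s,\phi)$ by $(\hat F,\hat s,\phi/t^2)$. Passing to a slice, with $\fg=\fh\oplus\fn$, replaces $F$ by the kernel of the surjection $\phi_\fn$, and $\phi$ by $\phi_\fh$. At the end, $\tilde s$ is a section of a subbundle $F_i^\red\subset\tilde{\Omega_{V_i}}$ on which $\tilde{\phi_i}$ vanishes. This Kuranishi chart is the local obstruction theory. Its obstruction sheaf $\Ob_i^\red\subset\Ob(\tilde Y_i)$ is the image of $F_i^\red$.

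\emph{Gluing.} Two charts $i,j$ are compared through a third chart $k$, with equivariant unramified maps from $V_k$ to $V_i$ and $V_j$. Pullback of differentials gives chain maps $\theta_i\colon K_i\to K_k$ and $\theta_j\colon K_j\to K_k$, which represent the identity of $\tau^{\geq0}\LL_{X_\cl}$. Their transforms descend along \eqref{eq:ob} and restrict to the gluing isomorphisms $\Ob_i^\red\cong\Ob_k^\red\cong\Ob_j^\red$.

The virtual cycle and the virtual structure sheaf of \cite{KS} depend only on the glued obstruction sheaf and on the embedding in it of the coarse intrinsic normal cone. This embedding is determined by the local obstruction theories.

\subsection{The comparison}

\begin{theorem}\label{thm:KLS}
Let $X$ be admissible and $(-1)$-shifted symplectic. Then $X^\natural$ is quasi-smooth of virtual dimension zero and $X^\natural_\cl=\tilde X_\cl$. The perfect obstruction theory $\LL_{X^\natural}|_{\tilde X_\cl}\to\LL_{\tilde X_\cl}$, in the sense of \cite{BF}, induces the semi-perfect obstruction theory above. In particular it gives the virtual cycle of \cite{KLS,Sav} and the virtual structure sheaf of \cite{KS}.
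\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{thm:main}, since $\LL_X$ has rank zero. By the Darboux theorem \cite[Thm.~B]{Pa}, we can choose the charts so that the derived critical locus $X_i$ of $f_i$ on $[V_i/G_i]$ has an \'etale symplectic map to $X$. The form on $X_i$ is exact, with the Liouville form as primitive. Hence $X_i=\Red_{G_i}(U_i,\alpha_i)$ and $\lambda_\omega=\lambda_{\alpha_i}$, where $\alpha_i$ is the Liouville form of $U_i$. Its contraction is $\phi_i$.

\smallskip\noindent\emph{Step 1: the local obstruction theories.}
We follow the proof of Theorem~\ref{thm:step} with strict Koszul algebras. For such a $G$-cdga $A$, let $J(A)\subset(\fg^\vee\otimes A)^G$ be the subcomplex of contractions of invariant K\"ahler forms. Contraction kills $dA^G$ strictly, so $\iota$ factors naturally through $I(A)\to J(A)$. Suppose that $A$ is the Koszul algebra of $(V,F,s)$ and that $\alpha$ maps to the class of $\phi$ in $\pi_1J(A)$. This holds at the start.

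By Lemma~\ref{lem:rees}, $R=R(A)$ is the Koszul algebra of $(\hat F,\hat s)$ on the deformation space of $V$. The map $t^2\colon J(R)_2\to J(R)_0$ is an isomorphism of complexes. It is injective because $R$ is termwise $t$-torsion free. It is surjective because, by the count in Lemma~\ref{lem:weights}, an invariant form of weight zero is congruent modulo $t^2$ to a form on $R^G$. So $\alpha'$ maps to the class of $\phi/t^2$.

On the slice $U'$, the component $(\phi/t^2)_\fn$ is surjective, and the zero locus $U''$ is the Koszul scheme of its kernel. The restriction to $U''$ is a strict map, so our supposition is reproduced. By induction, $X_i^\natural$ is locally the zero locus of $\tilde s$ in $F_i^\red$. The map $X_i^\natural\to\tilde X_i\to\tilde Y_i$ is given by the inclusion $F_i^\red\subset\tilde{\Omega_{V_i}}$, and it identifies $\Ob(X^\natural)$ with $\Ob_i^\red$.

\smallskip\noindent\emph{Step 2: the gluing.}
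Work on a cohomologically affine \'etale neighborhood $X'$ of a closed point in the overlap of the charts $i,j,k$, and restrict $Y_i,Y_j,Y_k$ to it by topological invariance. The map $X'\to Y_i$ is $2$-connective. So $\sO_{Y_i}$ is the limit of a tower of square-zero extensions of $\sO_{X'}$ by complexes $\sF[r]$, with $\sF$ a sheaf and $r\geq1$. The obstruction groups $\mathrm{Ext}^{r+1}(\LL_{Y_j},\sF)$ vanish because $Y_j$ is quasi-smooth. Hence there is a morphism $g\colon Y_i\to Y_j$ under $X'$.

Under the identification given by $\omega$, the complex $K_i$ is the presentation of $\tau^{\geq1}(\TT_X|_{X_\cl})[1]$ obtained from the fiber sequence $\TT_X\to\TT_{Y_i}\to\fg_i^\vee\otimes\sO[-1]$. Therefore $g$ induces a chain map $\gamma\colon K_i\to K_j$ representing the identity. The chain maps $\theta_j\gamma$ and $\theta_i$ agree in the derived category. As $\fg_i^\vee\otimes\sO$ is projective, they are homotopic. So on $\Ob(Y_i)$ they differ by $\psi\phi_i$ for some map $\psi$. Since $\tilde{\phi_i}$ kills $F_i^\red$, their transforms agree on the image of $F_i^\red$.

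By the naturality of \eqref{eq:ob}, it follows that $\Ob(\tilde g)\colon\Ob(\tilde Y_i)\to\Ob(\tilde Y_j)$ restricts to the gluing isomorphism $\Ob_i^\red\cong\Ob_j^\red$. As $\tilde g$ is a morphism under $(X')^\natural$, this isomorphism is the identity of $\Ob(X^\natural)$ under the identifications of Step 1.
\end{proof}

\section{Examples and limits of the construction}\label{sec:ex}

The first example shows that $\tilde X$ cannot replace $X^\natural$ in Theorem~\ref{thm:main}.

\begin{example}\label{ex:trunc}
Let $\Gm$ act on $\CC^2$ with weights $1,-1$, and let $X$ be the derived critical locus of $(xy)^3$ on $[\CC^2/\Gm]$. Its cdga has generators $x,y$ in degree $0$, $\theta_1,\theta_2$ in degree $1$ and $\xi$ in degree $2$, with
\[\delta\theta_1=3x^2y^3,\qquad\delta\theta_2=3x^3y^2,\qquad\delta\xi=x\theta_1-y\theta_2.\]
Only $\xi$ is fixed, so the Rees algebra is obtained by putting $x=tx'$, $y=ty'$ and $\theta_i=t\theta_i'$. The semistable locus is $x'y'\neq0$. On the \'etale chart $x'=y'=1$ of $\tilde X$, with $\eta=\theta_1'-\theta_2'$, we get
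\[\delta\theta_1'=3t^4,\qquad\delta\eta=0,\qquad\delta\xi=t^2\eta.\]
The truncation of this chart is $\Spec O$, with $O=\CC[t]/t^4$. The tangent complex restricts to
\[[O\xrightarrow{12t^3}O]\oplus[O\xrightarrow{t^2}O][-1],\]
where both brackets lie in degrees $0,1$. So $\tilde X$ is not quasi-smooth. The truncation $\tau^{[0,1]}$ has the summand $t^2O[-1]$, which has infinite projective dimension, so it is not perfect. The kernel in the proof of \cite[Prop.~8.9]{HRS} is computed on the smooth ambient chart, and it does not commute with restriction to $\Spec O$.

For $X^\natural$, Proposition~\ref{prop:local} replaces $\xi$ by $\xi'$, with $\xi=t^2\xi'$ and $\delta\xi'=\eta$. Hence $X^\natural=[\Spec O/\mu_2]$.
\end{example}

The form $\omega$ degenerates on $X^\natural$ in general. No other choice of reduction avoids this.

\begin{proposition}\label{prop:nogo}
For every $m\geq0$ there is an admissible $(-m)$-shifted symplectic stack $(X,\omega)$ with the following property. Let $Y$ be an admissible Deligne--Mumford stack, and let $\pi\colon Y\to X$ be an isomorphism over the stable locus and projective on classical good moduli spaces. Then $\pi^*\omega$ is degenerate.
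\end{proposition}

\begin{proof}
Let $G=\mathrm{SL}_2$ act on $V=\mathrm{Hom}(\CC^2,\CC^7)$. For $m\geq1$ take $X=T^*[-m][V/G]$, whose truncation is $[V/G]$. For $m=0$, a non-degenerate quadratic form on $\CC^7$ makes $V$ symplectic, and we take the derived Hamiltonian reduction. Its points are the maps with isotropic image. Thus $M_\red$ is the affine cone over the Grassmannian of planes in $\CC^7$, respectively of isotropic planes. It is normal and factorial, of dimension $11$, respectively $8$. The stable locus consists of the maps of rank two and is the complement of the vertex.

Let $Y_0$ be the closure of the stable locus in $Y_\red$, and let $F$ be its fiber over the vertex. This fiber is non-empty by properness. It is the preimage of the locus of maps of rank at most one, which has codimension $6$ in the smooth variety $V$. So each component of $F$ has dimension at least $2$, and $F$ gives the exceptional locus of the projective birational map from the coarse space of $Y_0$ to $M_\red$. As $M_\red$ is factorial, this locus is a divisor \cite[Cor.~2.63]{KM}. Hence $\dim F\geq7$.

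The orbits of rank at most one are the origin and a family parametrized by $\mathbb{P}^6$. So $F$ contains a curve that $\pi$ sends to a single point of $|X|$. At a general point $y$ of this curve, its tangent vector lies in the kernel of $T^0_yY\to T^0_{\pi(y)}X$, and hence in the kernel of $\pi^*\omega$.
\end{proof}

Finally, Theorem~\ref{thm:KLS} has no direct analogue for the virtual cycles of Oh and Thomas \cite{OT}.

\begin{example}
Let $\Gm$ act on $\CC^4$ with weight $1$ on $x_1,x_2$ and weight $-1$ on $y_1,y_2$, and put $S=[\CC^4/\Gm]$. Then $\tilde S$ is a line bundle over a $\mu_2$-gerbe on $\mathbb{P}^1\times\mathbb{P}^1$. The strict transforms $D_1$ and $D_2$ of $\{x_1=0\}$ and $\{y_1=0\}$ are linearly independent in $A_2(\tilde S)_{\mathbb{Q}}$.

For $\epsilon\in\CC$, consider the $(-2)$-shifted cotangent stacks of the derived zero loci of $\epsilon x_1$ and of $\epsilon y_1$. These sections lie in dual line bundles $L$ and $L^\vee$. So the two families agree at $\epsilon=0$: both give the symplectic zero locus \cite{Pa} of the zero section of $L\oplus L^\vee$. The reduction of this common fiber has truncation $\tilde S$. For $\epsilon\neq0$ the reductions have truncations $D_1$ and $D_2$. These are smooth, irreducible and of the expected dimension, so the only classes extending the Oh--Thomas cycles of the stable loci are $\pm[D_1]$ and $\pm[D_2]$. Their specializations to $\tilde S$ differ. Thus, for $m=2$, no extension of the Oh--Thomas cycle to $X^\natural_\cl=\tilde X_\cl$ is compatible with specialization.
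\end{example}

\end{document}
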